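\documentclass[a4paper,fleqn]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\lm}{\lambda}
\newcommand{\ld}{\dot\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global strict concavity of the KdV Hamiltonian,\\ with optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear part $H^*$ of the periodic KdV Hamiltonian is shown to be strictly concave at every point $I$ of the action space $\ell^2_+$, as conjectured by Korotyaev and Kuksin. The spectrum of $-d_I^2H^*$ lies between $\frac1{72}(1+\|I\|)^{-2/5}$ and $C(1+\|I\|)^{2/5}$, and both exponents are optimal. It follows that the frequency map is a global analytic diffeomorphism onto its image, and that the maximal growth of $|H^*|$ is of order $\|I\|^{12/5}$.
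\end{abstract}

\section{Introduction}

Consider the Korteweg--de Vries equation
\[
\partial_tq=-\partial_x^3q+6q\partial_xq
\]
in the Sobolev spaces $H^s_0$ of real distributions with mean zero on $\R/\mathbb Z$. It has global Birkhoff coordinates on $H_0^s$ for all $s\ge-1$ \cite{KP,KMT}. The corresponding actions $I=(I_n)_{n\ge1}$ fill the cone $\ell_+^{2s+1,1}$. Here $\ell^{s,1}$ is the space of real sequences with $\sum n^s|I_n|<\infty$, and the subscript $+$ indicates nonnegative entries. The Hamiltonian $\int_0^1(\frac12q_x^2+q^3)\,dx$ is a function $H^{\rm kdv}(I)$ of the actions. Its nonlinear part and the renormalized frequencies are
\[
H^*(I)=H^{\rm kdv}(I)-\sum_{n\ge1}(2n\pi)^3I_n,\qquad \omega^*_n=\partial_{I_n}H^* .
\]
Korotyaev and Kuksin \cite{KK} extended $H^*$ to a continuous concave function on $\ell^2_+$ and conjectured that it is strictly concave everywhere. Kappeler, Maspero, Molnar and Topalov \cite{KMMT} proved that $H^*$ is analytic on a complex neighborhood of $\ell^2_+$, and that $d^2_IH^*(J,J)\le-\|J\|^2$ for small $I$. Throughout, $\|\cdot\|$ is the $\ell^2$ norm.

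We prove the conjecture in a quantitative form. It is best stated in terms of the Marchenko--Ostrovskii heights $h_n\ge0$. They are defined by $2\cosh h_n=\max_{G_n}|\Delta|$, where $\Delta$ is the discriminant of $-\partial_x^2+q$ and $G_n$ is its $n$th spectral gap, endpoints included. The heights depend only on $I$. Put $h=\sup_nh_n$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for all $I\in\ell^2_+$ and $J\in\ell^2$
\begin{equation}\label{hbound}
\frac1{18}\sum_{n\ge1}\frac{J_n^2}{1+h_n}\le-d^2_IH^*(J,J)\le C(1+h)\|J\|^2 .
\end{equation}
Moreover $1+h\le4(1+\|I\|)^{2/5}$, and therefore
\begin{equation}\label{Ibound}
\frac1{72}(1+\|I\|)^{-2/5}\|J\|^2\le-d^2_IH^*(J,J)\le4C(1+\|I\|)^{2/5}\|J\|^2 .
\end{equation}
\end{thm}

\begin{rem}\label{weak}
By \cite[Lemma 2.2]{KK}, $h^2\le\sum_nI_n/(n\pi)$. Thus \eqref{hbound} gives uniform bounds on every subset of $\ell^2_+$ that is bounded in $\ell^{-1,1}$, the action space of $H_0^{-1}$.
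\end{rem}

The frequency map $\omega^*=(\omega^*_n)_{n\ge1}$ was shown in \cite{KMMT} to be invertible near $0$. It can now be inverted globally.

\begin{thm}\label{freq}
{\rm(i)} The map $\omega^*$ sends a complex neighborhood of $\ell^2_+$ bianalytically onto an open subset of $\ell^2_\C$. It is bi-Lipschitz on bounded subsets of $\ell^2_+$, and $\partial_{I_m}\omega_n^*\le0$ on $\ell^2_+$ for all $m,n$.

{\rm(ii)} For $-1<s<0$, the analytic extension $\omega^*\colon\ell_+^{s,1}\to\ell^{s,1}$ constructed in \cite{KM} is injective, and its differential is invertible at every point.
\end{thm}

In particular, an invariant torus in $H^s_0$ with $s>-1$ is determined by its frequencies. The last theorem shows that \eqref{Ibound} can be improved only in its constants. We write $\asymp$ for two-sided bounds with absolute constants.

\begin{thm}\label{sharp}
Let $r\ge1$. With $I$ ranging over $\{I\in\ell^2_+:\|I\|\le r\}$ and $J$ over the unit sphere of $\ell^2$,
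\[
\inf_{I,J}|d_I^2H^*(J,J)|\asymp r^{-2/5},\qquad
\sup_{I,J}|d_I^2H^*(J,J)|\asymp r^{2/5},\qquad
\sup_I|H^*(I)|\asymp r^{12/5}.
\]
\end{thm}

\begin{rem}
The upper bound for $|H^*|$ in \cite[Theorem 1.1]{KK} contains an exponential factor, and a polynomial bound is conjectured in Remark 4 there. Theorem \ref{sharp} gives such a bound with the best exponent. Numbered references to \cite{KK,KM,KMMT} are to the arXiv versions.
\end{rem}

\noindent\emph{Method of proof:} We estimate the Hessian at finite gap potentials, uniformly in the number of gaps. A residue computation writes $-d^2H^*$ as a weighted sum of the squares $(dh_n)^2$. The key step is to recognize the weights as coefficients of the singularities, at the tips of the slits, of a solution of a Dirichlet problem for $-\nabla^2+2/v^2$ on the Marchenko--Ostrovskii comb. The maximum principle then bounds the weights from both sides. It remains to compare $dh$ with $dI$. In one direction we use an orthogonality relation and a Schur test, and in the other a Rellich identity on each dyadic scale of heights.

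\medskip
\noindent\emph{Related works:} Nondegeneracy of the frequency map along finite gap manifolds is due to Krichever \cite{Kr} and Bikbaev and Kuksin \cite{BK}; it is the source of the concavity in \cite{KK}. After \cite{KMMT}, Kappeler and Molnar \cite[Theorem 1.3]{KM} obtained strict concavity on an open dense subset of $\ell^2_+$. Recently Huang \cite[Theorem A.1]{Hu} obtained it, in all directions of $\ell^2$, at every finitely supported $I$. These theorems do not cover all infinite gap tori, and they give no rate in $\|I\|$.

Several of our tools come from earlier work. The comb is that of \cite{MO}, and it was applied to $H^*$ in \cite{KK}. Pairing variations of the quasimomentum with the quasienergy, and taking residues at the critical points of the quasimomentum, is a technique of Krichever's approach \cite{Kr,BK}. Formulas for the derivatives of the actions with respect to the heights go back to Kargaev and Korotyaev; see \cite{Ko} for their use for the NLS equation.

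\medskip
\noindent\emph{Organization of the paper:} Section \ref{s2} lists the known facts that we need. The formula for the Hessian and the bounds for its weights are in Section \ref{s3}. Section \ref{s4} proves Theorem \ref{main}, and Section \ref{s5} proves Theorems \ref{freq} and \ref{sharp}. Two estimates concerning a single gap are placed in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

The letters $c,C$ denote positive absolute constants, which may change from line to line.

For $q\in H_0^{-1}$ let $\lm_0^+<\lm_1^-\le\lm_1^+<\cdots$ be the $2$-periodic eigenvalues of $-\partial_x^2+q$. The gaps and bands are
\[
G_0=(-\infty,\lm_0^+],\qquad G_n=[\lm_n^-,\lm_n^+],\qquad B_n=[\lm_{n-1}^+,\lm_n^-]\qquad(n\ge1).
\]
The discriminant $\Delta$ is entire of order $1/2$. Its zeros $e_n\in B_n$ and its critical points $\ld_n\in G_n$, $n\ge1$, are simple. By \cite{KMT}, the Birkhoff map is bianalytic on $H_0^{-1}$ and the level sets of the actions are the isospectral sets. Hence $\lm_n^\pm$ and $h_n$ are continuous functions of $I\in\ell_+^{-1,1}\supset\ell^2_+$. The gap $G_n$ is a point exactly when $I_n=0$.

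Until Subsection \ref{limit}, and in the appendix, we assume that
\begin{equation}\label{fg}
I_1,\dots,I_N>0,\qquad I_n=0\quad(n>N),
\end{equation}
and we take $J\in\R^N$, extended by zero. The simple eigenvalues $\lm_0^+,\dots,\lm_N^+$ then depend analytically on $I_1,\dots,I_N$.

We use the following standard properties of the quasimomentum $p=u+\ii v$, defined by $2\cos p=\Delta$. See \cite{MO}, \cite[Section 2]{KK} and \cite[Section 4]{KMMT}; in the last reference $p$ is the function $\ii F$. The function $p$ maps the upper half plane $\C_+$ conformally onto the comb
\[
\Omega=\{z=u+\ii v:\ u,v>0\}\setminus\bigcup_{n=1}^N[n\pi,z_n],\qquad z_n=n\pi+\ii h_n .
\]
On $\R$ we take boundary values from above. Then $p(B_n)=[(n-1)\pi,n\pi]$, and $u=n\pi$ on $G_n$. For $1\le n\le N$, $v$ increases on $G_n$ from $0$ to $v(\ld_n)=h_n$ and then decreases to $0$. The function $p$ continues analytically to $\C\setminus\bigcup_{n=0}^NG_n$, with
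\begin{equation}\label{dp}
p'(\lm)^2=\frac1{4(\lm-\lm_0^+)}\prod_{n=1}^N\frac{(\lm-\ld_n)^2}{(\lm-\lm_n^-)(\lm-\lm_n^+)} .
\end{equation}
At infinity it has a convergent expansion in odd powers of $\lm^{1/2}$,
\begin{equation}\label{exp}
p=\lm^{1/2}-\tfrac14H_0\lm^{-3/2}-\tfrac1{16}H^{\rm kdv}\lm^{-5/2}+\cdots,\qquad H_0=\sum_n2n\pi I_n .
\end{equation}
Finally,
\begin{equation}\label{IH}
I_n=\frac2\pi\int_{G_n}v\,d\lm,\qquad H^*=-\sum_n16n\int_{G_n}v^3\,d\lm .
\end{equation}

Let $d\nu=\pi^{-1}p'(E)\,dE$ on the bands, so that $\nu(B_n)=1$. Cauchy's formula gives
\begin{equation}\label{herg}
\ii p'(\lm)=\int\frac{d\nu(E)}{E-\lm},\qquad\lm\in\C_+ .
\end{equation}
Thus $\Re p'>0$ on $\C_+$. Put $\kp_k=-v''(\ld_k)$. Since $p'(\ld_k)=0$, partial fractions and \eqref{herg} yield
\begin{equation}\label{orth}
\int\frac{d\nu(E)}{(\ld_k-E)(\ld_l-E)}=\kp_k\delta_{kl},\qquad1\le k,l\le N .
\end{equation}
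In particular $\kp_k>0$.

Denote the inverse of $p$ by $\lm(z)$, and let $Y=\Im\lm(z)$. This is a positive harmonic function on $\Omega$. It vanishes on $\partial\Omega$, and $Y_v=\Re(1/p')>0$. Near infinity, $\lm(z)=z^2+O(z^{-2})$ is a real Laurent series in $z^2$. Near a tip,
\begin{equation}\label{tip}
z-z_n=-\tfrac\ii2\kp_n(\lm-\ld_n)^2+\cdots,\qquad Y(z_n+\ii t)\sim\sqrt{2t/\kp_n}\quad(t\downarrow0).
\end{equation}

\section{The Hessian at finite gap potentials}\label{s3}

\subsection{Diagonalization}

Define an $N\times N$ matrix by
\begin{equation}\label{M}
M_{nk}=\frac2\pi\int_{G_n}\frac{v'(\lm)}{\ld_k-\lm}\,d\lm,\qquad\text{so that}\quad
M_{nk}=-\frac2\pi\int_{G_n}\frac{v\,d\lm}{(\ld_k-\lm)^2}\quad(n\ne k).
\end{equation}

\begin{prop}\label{hess}
The matrix $M$ is invertible. With $b=M^{-1}J$, $x=M^{-1}I$ and $\eta_k=\kp_kx_k$,
\begin{equation}\label{formula}
-d_I^2H^*(J,J)=48\sum_{k=1}^N\eta_k\kp_kb_k^2 .
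\end{equation}
\end{prop}

\begin{proof}
Let $\delta$ denote differentiation along the line $I+tJ$ at fixed $\lm$. The two boundary values of $p$ on $G_n$ add up to $2n\pi$. So $p'$, $\delta p$ and $\delta^2p$ change sign across the gaps. At a simple eigenvalue $e$ we have $p=p(e)+a(\lm-e)^{1/2}+\cdots$ with $a\neq0$, and hence
\begin{equation}\label{edge}
\delta p=-\tfrac a2\,\delta e\,(\lm-e)^{-1/2}+\cdots,\qquad
\delta^2p=-\tfrac a4(\delta e)^2(\lm-e)^{-3/2}+\cdots .
\end{equation}
By \eqref{dp} and \eqref{exp}, $\xi=\delta p/p'$ is therefore a real rational function of the form
\[
\xi(\lm)=\sum_{k=1}^N\frac{b_k}{\ld_k-\lm}.
\]
On the gaps $\delta v=\xi v'$. It follows that $\delta h_k=\kp_kb_k$ and, by \eqref{IH}, that $J=Mb$. As $J$ is arbitrary, $M$ is invertible.

Now put
\[
W(\lm)=\lm+\sum_{k=1}^N\frac{x_k}{\ld_k-\lm},\qquad\Theta(\lm)=\int_{\lm_0^+}^\lm Wp'\,d\lm .
\]
The equation $Mx=I$ says that $\int_{G_n}Wv'\,d\lm=0$ for $1\le n\le N$. Hence $\Theta$, which is a multiple of the quasienergy, is single valued off the gaps. For $0\le n\le N$, the function $\Theta-\Theta(\lm_n^+)$ changes sign across $G_n$ and vanishes at its finite endpoints. At infinity $\Theta\sim\frac13\lm^{3/2}$. Since $\delta^2H_0=0$ and $\delta^2H^{\rm kdv}=\delta^2H^*$, integration over a large circle gives
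\[
\frac1{2\pi\ii}\oint\Theta\,\delta^2p\,d\lm=-\frac1{48}\delta^2H^* .
\]
The integrand has no jump on $G_0$. Contract the circle to circuits around $\lm_0^+,G_1,\dots,G_N$. Around $G_n$ we may replace $\Theta$ by $\Theta-\Theta(\lm_n^+)$, because $\oint\delta^2p\,d\lm$ is a multiple of $\delta^2I_n=0$. The integrands are then meromorphic, with poles only at the simple eigenvalues $e$.

By \eqref{edge}, the residue at $e$ is $-\frac14a^2W(e)(\delta e)^2$. This is minus the residue of the rational function $W(\delta p)^2$, which is $O(\lm^{-2})$ at infinity. The other poles of that function are the $\ld_k$, with residues $-x_k(\ii\,\delta h_k)^2=x_k\kp_k^2b_k^2$. The residue theorem gives \eqref{formula}.
\end{proof}

\subsection{A Dirichlet problem on the comb}

Let $\Lc=-\nabla^2+2/v^2$ on $\Omega$. A direct computation gives the Darboux relation
\begin{equation}\label{darboux}
\Lc(g_v-g/v)=0\qquad\text{for harmonic }g .
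\end{equation}
The maximum principle will be used in the following form. Suppose that $w$ is continuous, that $\Lc w\ge0$ as a distribution, and that $\liminf w\ge0$ at the boundary and at infinity. Then $w\ge0$, because $w$ is superharmonic on the set $\{w<0\}$.

Let $f=b_0\lm+\sum_{k=1}^Nb_k/(\ld_k-\lm)$ have arbitrary real coefficients. Regard $f$ as a function of $z$ through $\lm(z)$, and define
\[
\psi_f(u+\ii v)=\frac1v\int_0^vs\,\Im f(u+\ii s)\,ds,\qquad J_n^f=\frac2\pi\int_{G_n}fv'\,d\lm .
\]
On a slit, below its tip, $\Im f$ is zero. Let $j_f$ be the measure on $\Omega$ that equals $\frac\pi2J_n^f\,dv$ on the ray $\{u=n\pi,\ v>h_n\}$, $1\le n\le N$, and vanishes elsewhere.

\begin{lem}\label{transform}
The function $\psi=\psi_f$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and satisfies
\[
\Lc\psi=j_f/v\quad\text{in }\Omega,\qquad\psi=\tfrac23b_0uv^2+o(1)\quad(z\to\infty).
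\]
Near $z_n$ one has $\psi_v+\ii\psi_u=-\ii f+O(1)$, and $(\psi/Y)(z_n+\ii t)\to\kp_nb_n$ as $t\downarrow0$.
\end{lem}

\begin{proof}
By \eqref{tip}, $f=O(|z-z_n|^{-1/2})$ near $z_n$. Elsewhere on $\partial\Omega$, $f$ is real. Dominated convergence gives the continuity and the boundary values. The behavior at infinity follows from $f=b_0z^2+O(z^{-2})$.

In each strip $n\pi<u<(n+1)\pi$ choose primitives $f_1'=f$ and $f_2'=f_1$ that are real on the real axis. Then $\psi=v^{-1}\Im f_2-\partial_v\Im f_2$. So $\Lc\psi=0$ in the strip by \eqref{darboux}, and $\psi$ is smooth up to the sides of the strip, except at the tips. Moreover,
\[
\psi_v=\Im f-\frac\psi v,\qquad\psi_u=-\Re f+\frac1v\int_0^v\Re f(u+\ii s)\,ds .
\]
This gives the gradient near $z_n$.

The left and right sides of the $n$th slit correspond to $[\lm_n^-,\ld_n]$ and $[\ld_n,\lm_n^+]$. Hence the jump of $\psi_u$ from left to right across the ray above $z_n$ is $-v^{-1}\int_{G_n}fv'\,d\lm$. This proves the equation. Finally, $\Im f(z_n+\ii t)=b_n\sqrt{\kp_n/(2t)}+O(1)$. So $\psi(z_n+\ii t)=b_n\sqrt{2\kp_nt}+O(t)$, and \eqref{tip} gives the limit.
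\end{proof}

We apply the lemma to two functions. For $f=\xi$ we have $J^f=J$. If $J\ge0$, the maximum principle gives $\psi_\xi\ge0$, and so $b\ge0$. Thus
\begin{equation}\label{pos}
\text{all entries of $M^{-1}$ are nonnegative.}
\end{equation}
For $f=W$ we have $J^f=0$. So $\Psi:=\psi_W$ solves $\Lc\Psi=0$ in all of $\Omega$, and
\begin{equation}\label{eta}
\eta_n=\lim_{t\downarrow0}(\Psi/Y)(z_n+\ii t).
\end{equation}

\subsection{Estimates for the weights}

\begin{prop}\label{weights}
On $\Omega$ one has $\frac13vY\le\Psi\le\frac13(v+4h)Y$. Moreover,
\[
\tfrac13h_n\le\eta_n\le\tfrac43h,\qquad1\le n\le N .
\]
\end{prop}

\begin{proof}
The function $w=Y_v-Y/v$ solves $\Lc w=0$. On the vertical parts of $\partial\Omega$, tips included, $\liminf w\ge0$, since $Y_v>0$ and $Y\to0$. From within each strip, $\lm(z)$ continues analytically across the closed base of the strip and is real there. So $w\to0$ at the real axis. Also $w\to0$ at infinity, by the Laurent expansion of $\lm(z)$. Hence $w\ge0$, and
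\[
\Lc(vY)=-2w\le0 .
\]
Since $\Psi-\frac13vY$ vanishes on $\partial\Omega$ and at infinity, we obtain $\Psi\ge\frac13vY$.

For the upper bound put $t=(v-h)_+$. On the quadrant $\{u>0,\ v>h\}$ the harmonic function $Y-2ut$ is $O(|z|)$. It therefore equals its Poisson integral:
\[
Y=2ut+\frac1\pi\int_0^\infty\frac{4ust\,Y(s+\ii h)\,ds}{((u-s)^2+t^2)((u+s)^2+t^2)} .
\]
So $Y/t$ decreases in $t$, that is, $Y_v\le Y/t$ for $v>h$.

Let $r=\sqrt{t^2+h^2}$ and $\beta=r+3h$, a $C^{1,1}$ function of $v$. For $v<h$, clearly $\Lc(\beta Y)\ge0$. For $v>h$,
\[
\Lc(\beta Y)=-\beta''Y-2\beta'Y_v+\frac{2\beta}{v^2}Y\ge\Bigl(-\frac{h^2}{r^3}-\frac2r+\frac{2r+6h}{v^2}\Bigr)Y\ge0,
\]
because $v^2\le2r^2$ and $v^2\le r^2+2rh$. As $\beta\ge v$, the maximum principle gives $\Psi\le\frac13\beta Y$. Now $\beta\le v+4h$ everywhere, and $\beta=4h$ for $v\le h$. The bounds for $\eta_n$ follow from \eqref{eta}.
\end{proof}

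\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{The lower bound}

By Propositions \ref{hess} and \ref{weights},
\begin{equation}\label{E}
-d_I^2H^*(J,J)\ge16\,\Ec,\qquad\Ec=\sum_kh_k\kp_kb_k^2 .
\end{equation}
Since $16(\pi/52)^2>1/18$, the next proposition gives the lower bound in \eqref{hbound} under assumption \eqref{fg}.

\begin{prop}
If $J=Mb$, then $\sum_nJ_n^2/(1+h_n)\le(52/\pi)^2\Ec$.
\end{prop}

\begin{proof}
By \eqref{M}, $\frac\pi2|J_n|\le\frac\pi2M_{nn}|b_n|+U_n+V_n$, where
\[
U_n=\sum_{k\ne n}|b_k|\int_{G_n}\frac{\min(v,2h_k)}{(\ld_k-\lm)^2}\,d\lm,\qquad
V_n=\sum_{k\ne n}T_{nk}|b_k|,\qquad
T_{nk}=\int_{G_n}\frac{(v-2h_k)_+}{(\ld_k-\lm)^2}\,d\lm .
\]
We use the numbers $a_k\le1+h_k$ and $\sigma_k$ of Lemma \ref{gap}. That lemma gives at once
\begin{equation}\label{p1}
\sum_n\frac{(\frac\pi2M_{nn}b_n)^2}{1+h_n}\le100\sum_na_n\sigma_n^2b_n^2=100\,\Ec .
\end{equation}

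\emph{Estimate of $U_n$.} For $s>0$ let $g_s(\lm)=\sum_{2h_k>s}|b_k|/(\ld_k-\lm)$. Let $g_{s,n}$ be the same sum without the term $k=n$, and put $y_n(s)=\int_{G_n}g_{s,n}'\,d\lm$. Since $v\le h_n$ on $G_n$, we have $U_n\le\int_0^{h_n}y_n(s)\,ds$. The function $g_{s,n}$ is nondecreasing on $B_n\cup G_n\cup B_{n+1}$, and each band has mass one. With \eqref{orth} we get
\[
y_n(s)\le\int_{B_{n+1}}g_{s,n}\,d\nu-\int_{B_n}g_{s,n}\,d\nu
\le\sqrt2\,\|g_s\|_{L^2(B_n\cup B_{n+1},\nu)}+\sqrt{2\kp_n}\,|b_n|\,\mathbf 1_{2h_n>s}.
\]
By \eqref{orth} again, $\sum_ny_n(s)^2\le(2+\sqrt2)^2\sum_{2h_k>s}\kp_kb_k^2$. The Cauchy--Schwarz inequality in $s$ yields
\begin{equation}\label{p2}
\sum_n\frac{U_n^2}{h_n}\le\int_0^\infty\sum_ny_n(s)^2\,ds\le24\,\Ec .
\end{equation}

\emph{Estimate of $V_n$.} Lemma \ref{gap} gives $\sum_{n\ne k}T_{nk}\le10a_k\sigma_k$. We claim that
\begin{equation}\label{row}
\sum_{k\ne n}T_{nk}/\sigma_k\le12h_n .
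\end{equation}
The intervals $X_k=\{t\in\R:|t-\ld_k|<1/\sigma_k\}$ lie in $(e_k,e_{k+1})$. They are therefore disjoint, and $v\le h_k$ on $X_k$. For $\lm\in G_n$ and $k\ne n$, convexity gives $2\sigma_k^{-1}(\ld_k-\lm)^{-2}\le\int_{X_k}(t-\lm)^{-2}dt$. Hence
\begin{equation}\label{row2}
\sum_{k\ne n}\frac{T_{nk}}{\sigma_k}\le\frac12\int_{G_n}\int_{\R\setminus G_n}\frac{(v(\lm)-2v(t))_+}{(\lm-t)^2}\,dt\,d\lm .
\end{equation}
In polar coordinates $z=n\pi+re^{\ii\theta}$, define $\varphi=\min(r^{1/2},h_n^{3/2}r^{-1})\sin\theta$. Then $0\le\varphi\le\sqrt v$, with $\varphi=\sqrt v$ on the $n$th slit, and $\int_{\C_+}|\nabla\varphi|^2=\frac{9\pi}8h_n$. Put $\phi=\varphi\circ p$. For $\lm\in G_n$ and $t\in\R$,
\[
v(\lm)-2v(t)\le\phi(\lm)^2-2\phi(t)^2\le2(\phi(\lm)-\phi(t))^2 .
\]
By Douglas' formula, the harmonic extension of $\phi|_\R$ has Dirichlet integral $\frac1{2\pi}\iint_{\R^2}\frac{(\phi(\lm)-\phi(t))^2}{(\lm-t)^2}$. By Dirichlet's principle and conformal invariance, this is at most $\int_\Omega|\nabla\varphi|^2$. The right side of \eqref{row2} is at most half of the double integral over $\R^2$, and hence at most $\frac{9\pi^2}8h_n$. This proves \eqref{row}.

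By Cauchy--Schwarz, $V_n^2\le12h_n\sum_{k\neq n}T_{nk}\sigma_kb_k^2$. Thus
\begin{equation}\label{p3}
\sum_n\frac{V_n^2}{h_n}\le120\sum_ka_k\sigma_k^2b_k^2=120\,\Ec .
\end{equation}
As $10+\sqrt{24}+\sqrt{120}<26$, the proposition follows from \eqref{p1}, \eqref{p2} and \eqref{p3}.
\end{proof}

\subsection{The upper bound}

By \eqref{formula}, \eqref{pos} and Proposition \ref{weights}, the matrix of $-d_I^2H^*$ has nonnegative entries. So we may assume $J\ge0$. Let $J^*$ be the centered discrete Hardy--Littlewood maximal function of $J$. Then $J\le J^*$ and $\|J^*\|\le C\|J\|$.

The function
\[
\sum_n\frac{J_n}{2v}\int_0^v\frac{s^2\,ds}{s^2+(u-n\pi)^2}
=\sum_n\frac{J_n}2\Bigl(1-\frac{|u-n\pi|}v\arctan\frac v{|u-n\pi|}\Bigr)
\]
is nonnegative and solves the same equation in $\Omega$ as $\psi_\xi$. The maximum principle gives
\begin{equation}\label{maximal}
0\le\psi_\xi\le\frac12\sum_n\frac{J_nv^2}{v^2+(u-n\pi)^2}\le C(1+v)J_m^*\qquad\text{if }|u-m\pi|\le\pi .
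\end{equation}

To pass from such pointwise bounds to the coefficients at the tips, we use cutoff functions. Fix $\chi_0\in C_c^\infty((\frac12,4))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[1,2]$. For an integer $l\ge0$, call a component of $(0,\infty)\setminus\{m\pi:h_m\ge2^{l+2}\}$ an \emph{interval of level $l$}. We consider two kinds of cutoffs $\chi$, each with a scale $t$:
\begin{itemize}
\item[(a)] $t=h_n<1$ and $\chi=\chi_0(v/t)\,\chi_0(1+(u-n\pi)^2/t^2)$;
\item[(b)] $t=2^l$ and $\chi=\chi_0(v/t)\,\mathbf 1_S(u)$, where $S$ is an interval of level $l$.
\end{itemize}
Both are smooth on $\Omega$ and near every tip, with $|\nabla\chi|\le C/t$. In case (b) this holds because $\chi$ jumps only across $\partial\Omega$.

\begin{lem}\label{rellich}
Let $f=\xi$, or let $f=W$ and $\chi$ be of type {\rm(a)}. Write $\psi=\psi_f$ and $j=j_f$, and let $b_k$ be the coefficients of $f$. Then
\[
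\int_\Omega\chi^4|\nabla\psi|^2+t\sum_{k=1}^N\chi(z_k)^5\kp_kb_k^2\le C\Rc,\qquad
\Rc=\frac1{t^2}\int_\Omega\chi^2\psi^2+\frac1t\int\chi^2\psi\,dj .
\]
\end{lem}

\begin{proof}
We have $\psi\ge0$, $j\ge0$, and $v\asymp t$ on the support of $\chi$. Near the tips $\nabla\psi=O(|z-z_k|^{-1/2})$. If the support is unbounded, $\psi$ and $\nabla\psi$ are $O(u^{-2})$ on it. We may thus test $\Lc\psi=j/v$ with $\chi^4\psi$, which gives
\[
\int\chi^4|\nabla\psi|^2\le4\int\chi^3\psi|\nabla\chi||\nabla\psi|+\int\chi^4\frac\psi v\,dj .
\]
The bound for the first term follows by Cauchy--Schwarz.

Next consider the Rellich field $X=(2\psi_u\psi_v,\ \psi_v^2-\psi_u^2)$. In $\Omega$ we have $\operatorname{div}X=2\psi_v(2\psi/v^2-j/v)$; note that $\psi_v$ is continuous across the rays. The normal component of $X$ vanishes on the vertical parts of $\partial\Omega$. By Lemma \ref{transform} and \eqref{tip}, the flux of $X$ out of a small disc about $z_k$ is
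\[
-\Re\oint(\psi_v+\ii\psi_u)^2dz=\Re\oint\frac{\kp_kb_k^2}{2\ii(z-z_k)}\,dz+o(1)=\pi\kp_kb_k^2+o(1).
\]
Apply the divergence theorem to $\chi^5X$ and integrate by parts in $v$. The result is
\[
\pi\sum_k\chi(z_k)^5\kp_kb_k^2=-\int X\cdot\nabla\chi^5+2\int\psi^2\,\partial_v\frac{\chi^5}{v^2}-2\int\psi\,\partial_v\frac{\chi^5}v\,dj .
\]
Since $|X|=|\nabla\psi|^2$, the right side is at most $C\Rc/t$.
\end{proof}

We first treat the short slits.

\begin{lem}\label{short}
If $h_n<1$, then $\eta_n\kp_nb_n^2\le C(1+h)(J_n^*)^2$.
\end{lem}

\begin{proof}
Lemma \ref{rellich} with $f=\xi$ and cutoff (a), together with \eqref{maximal}, gives $h_n\kp_nb_n^2\le C(J_n^*)^2$. It remains to show that $\eta_n\le C(1+h)h_n$.

Let $\Gamma$ consist of the top and the vertical sides of the box $\{|u-n\pi|<2,\ 0<v<4\}$. It has distance more than $1$ from all slits and from the axis $u=0$. The functions $Y$ and $\Im W$ are positive and harmonic, and they vanish on the real axis. By reflection and Harnack's inequality, each of $Y/v$ and $\Im W/v$ varies on $\Gamma$ by at most an absolute factor. The same is then true of $\Psi/v^2$ on the vertical sides.

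Put $Y_*=Y(n\pi+4\ii)$. Proposition \ref{weights} gives $\Psi\le C(1+h)Y_*v^2$ on the top, and so on all of $\Gamma$. Since $\Lc v^2=0$, this bound holds throughout the box. Lemma \ref{rellich} with $f=W$ now yields
\[
h_n\kp_nx_n^2\le C(1+h)^2Y_*^2h_n^4 .
\]
On the other hand, consider the harmonic function $Y_0=\Im\sqrt{(z-n\pi)^2+h_n^2}$. It satisfies $0\le Y_0\le v$ and vanishes on the $n$th slit. Hence $Y\ge cY_*Y_0$ in the box. Letting $z\to z_n$ from above and using \eqref{tip}, we find $\kp_nh_nY_*^2\le C$. Therefore $\eta_n^2=\kp_n^2x_n^2\le C(1+h)^2h_n^2$.
\end{proof}

For the remaining slits, the bound $\eta_n\le\frac43h$ would lose a logarithm in the sum over scales, so we refine it. Suppose $2^L\le h<2^{L+1}$ with $L\ge0$. If $m\pi$ lies in an interval $S$ of level $l$, put $\rho_l(m)=\min(1,2^{-l}|S|)$. Otherwise put $\rho_l(m)=0$.

\begin{lem}\label{decay}
If $2^i\le h_n<2^{i+1}$ with $i\ge0$, then $\eta_n\le Ch\exp\bigl(-c\sum_{l=i}^L\rho_l(n)^2\bigr)$.
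\end{lem}

\begin{proof}
We work in the $\lm$-plane, with $y=\Im\lm$. Let $D_R=\{\lm\in\C_+:|\lm-\ld_n|<R\}$ and $\lm_R=\ld_n+\ii R$. Put
\[
K(R)=\sup_{D_R}\frac{\Psi\circ p}y,\qquad\alpha(R)=\frac{R\,|p'(\lm_R)|}{v(\lm_R)} .
\]
Both $p$ and $\ii p'$ map $\C_+$ into itself. By the Schwarz--Pick lemma, $\alpha\le1$, and $\log v$ and $\log|p'|$ have gradients at most $1/y$. Since $v$ also increases with $y$, we have $v\le Cv(\lm_R)$ on $D_R$. So \eqref{eta} and Proposition \ref{weights} give
\begin{equation}\label{K1}
\eta_n\le K(R)\le C(v(\lm_R)+h)\qquad(R>0).
\end{equation}

We claim that
\begin{equation}\label{K2}
K(R/2)\le(1-c\,\alpha(R)^2)K(R).
\end{equation}
The function $\Psi\circ p$ vanishes on $\R$ and is annihilated by $-\nabla^2+2|p'|^2/v^2$. On the disc $D'=\{|\lm-\lm_{R/2}|<R/4\}$, the potential $2|p'|^2/v^2$ is at least $c\,\alpha(R)^2/R^2$. Let $g$ solve $-\nabla^2g=R^{-2}y\mathbf 1_{D'}$ in $D_R$ with zero boundary values. By scaling and Hopf's lemma, $0\le g\le Cy$ on $D_R$ and $g\ge cy$ on $D_{R/2}$. Hence, for a small absolute $\varepsilon>0$, the function $y-\varepsilon\alpha(R)^2g$ is at least $y/2$ and is a supersolution. The maximum principle gives $\Psi\circ p\le K(R)(y-\varepsilon\alpha(R)^2g)$, which proves \eqref{K2}.

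For $i\le l\le L$ define $R_l$ by $v(\lm_{R_l})=2^{l+3}$. Since $\alpha\le1$, we have $R_l\le R_{l+1}/2$. In view of \eqref{K1} and \eqref{K2}, it suffices to show that $\alpha(R)\ge c\rho_l(n)$ for $R=R_l$.

Let $S$ be the interval of level $l$ that contains $n\pi$, and let $\Lambda=\{\lm\in\R:u(\lm)\in S\}$. Then $\Lambda$ is an interval containing $\ld_n$, $\nu(\Lambda)=|S|/\pi$, and $v\le\frac12v(\lm_R)$ on $\Lambda$. If $\Lambda\subset[\ld_n-R,\ld_n+R]$, then \eqref{herg} gives
\[
R\Re p'(\lm_R)=\int\frac{R^2\,d\nu(E)}{R^2+(E-\ld_n)^2}\ge\frac{|S|}{2\pi},
\]
as required.

Otherwise $\Lambda$ contains an interval $\Lambda'$ of length $R$ with endpoint $\ld_n$. For $s\in\Lambda'$,
\[
\tfrac12v(\lm_R)\le v(\lm_R)-v(s)\le CR\,|p'(\lm_R)|+\int_0^R\Re p'(s+\ii y)\,dy .
\]
For $0<y\le R$ and $E\in\R$ we have $\int_{\Lambda'}\frac{y\,ds}{y^2+(E-s)^2}\le\frac{CR^2}{R^2+(E-\ld_n)^2}$. So by \eqref{herg}, the average of the last term over $s\in\Lambda'$ is at most $CR\Re p'(\lm_R)$. Hence $\alpha(R)\ge c$ in this case.
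\end{proof}

\begin{lem}\label{long}
$\sum_{h_n\ge1}\eta_n\kp_nb_n^2\le Ch\|J^*\|^2$.
\end{lem}

\begin{proof}
Let $t=2^i$, and let $S$ be an interval of level $i$ that contains a multiple of $\pi$. Put $A^2=\sum_{m\pi\in S}(J_m^*)^2$. We apply Lemma \ref{rellich} with $f=\xi$ and cutoff (b). By \eqref{maximal}, $\Rc\le CtA^2$.

If $S$ is bounded there is a second estimate. For fixed $v$, the function $g=\chi^2\psi$ vanishes at both ends of $S$. Hence $\int_Sg^2\,du+\sum_{m\pi\in S}g(m\pi)^2\le C|S|^2\int_Sg_u^2\,du$. Use \eqref{maximal} for only one factor $\psi$ in the first term of $\Rc$, and apply Cauchy--Schwarz to both terms:
\[
\Rc\le\frac{CA|S|}t\int_{t/2}^{4t}\Bigl(\int_S\chi^4\psi_u^2\,du\Bigr)^{1/2}dv\le\frac{CA|S|}{\sqrt t}\,\Rc^{1/2}.
\]
In all cases, therefore, $\Rc\le Ct\min(1,|S|/t)^2A^2$. Lemma \ref{rellich} gives
\[
\sum_{n\pi\in S,\ t\le h_n<2t}\kp_nb_n^2\le C\sum_{m\pi\in S}\rho_i(m)^2(J_m^*)^2 .
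\]
For $l\ge i$, the number $\rho_l(m)$ is the same for all $m\pi\in S$. We may thus insert Lemma \ref{decay} and sum over $S$ and $i$:
\[
\sum_{h_n\ge1}\eta_n\kp_nb_n^2\le Ch\sum_m(J_m^*)^2\sum_{i=0}^L\rho_i(m)^2\exp\Bigl(-c\sum_{l=i}^L\rho_l(m)^2\Bigr).
\]
The sum over $i$ is at most $\int_0^\infty e^{-cs}\,ds$.
\end{proof}

Lemmas \ref{short} and \ref{long}, inserted in \eqref{formula}, give the upper bound in \eqref{hbound} under assumption \eqref{fg}.

\subsection{Infinitely many gaps}\label{limit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I\in\ell^2_+$. Put $I_n^{(N)}=I_n+1/N$ for $n\le N$, and $I_n^{(N)}=0$ for $n>N$. Then $I^{(N)}$ satisfies \eqref{fg} and tends to $I$ in $\ell^2$. By the analyticity of $H^*$ \cite[Theorem 1.1]{KMMT}, the Hessians converge.

Each height converges too. By Lemma \ref{height}, $h_n(I^{(N)})\to0$ as $n\to\infty$, uniformly in $N$. So $h(I^{(N)})\to h(I)$. Hence \eqref{hbound} holds for finitely supported $J$, and by density for all $J\in\ell^2$.

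Lemma \ref{height} also shows that $h\le1$ or $h^5\le128\|I\|^2$. In either case $1+h\le4(1+\|I\|)^{2/5}$.
\end{proof}

\section{Proofs of Theorems \ref{freq} and \ref{sharp}}\label{s5}

\begin{proof}[Proof of Theorem \ref{freq}]
(i) The sign of $\partial_{I_m}\omega_n^*$ follows from \eqref{formula}, \eqref{pos} and Proposition \ref{weights}, by the approximation above. For $I,I'\in\ell_+^2$ of norm at most $r$, integrating \eqref{Ibound} along the segment between them gives
\[
\tfrac1{72}(1+r)^{-2/5}\|I-I'\|\le\|\omega^*(I)-\omega^*(I')\|\le C(1+r)^{2/5}\|I-I'\| .
\]
This is the bi-Lipschitz property. With $r=\|I\|+\|I-I'\|$, it also shows that $\omega^*|_{\ell^2_+}$ has a continuous inverse.

By \eqref{Ibound} and the inverse function theorem, each $I\in\ell^2_+$ is the center of a complex ball, of radius $2\varepsilon_I$ say, on which $\omega^*$ is bianalytic. Choose $0<\delta_I\le\varepsilon_I$ such that $I'\in\ell^2_+$ and $\|\omega^*(I')-\omega^*(I)\|<2\delta_I$ imply $\|I'-I\|<\varepsilon_I$. Let
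\[
O_I=\{\zeta\in\ell^2_\C:\ \|\zeta-I\|<\delta_I,\ \|\omega^*(\zeta)-\omega^*(I)\|<\delta_I\}.
\]
Suppose that $\zeta\in O_I$ and $\zeta'\in O_{I'}$ have the same image, with $\delta_{I'}\le\delta_I$. Then $\|I-I'\|<\varepsilon_I$. So both points lie in the ball about $I$, and $\zeta=\zeta'$. Thus $\omega^*$ is bianalytic on $\bigcup_IO_I$.

(ii) By \cite[Theorem 1.2]{KM}, for $-1<s<0$ the map $\omega^*\colon\ell_+^{s,1}\to\ell^{s,1}$ is real analytic, and $d_I\omega^*+6\,\mathrm{Id}$ is compact on $\ell^{s,1}$. For $I,I'\in\ell_+^{s,1}$, the operator $B=\int_0^1d_{I+t(I'-I)}\omega^*\,dt$ is therefore Fredholm of index zero. Both assertions follow once $B$ is shown to be injective. Since the spaces are nested, we may assume $s<-1/2$.

Truncate $I$ and $I'$, apply \eqref{hbound} and Remark \ref{weak}, and pass to the limit. This shows that the matrix $(-B_{nm})$ is symmetric, bounded and coercive on $\ell^2$. A functional on $\ell^{s,1}$ that annihilates the range of $B$ is a sequence $y_n=O(n^s)$ with $\sum_ny_nB_{nm}=0$ for all $m$. It belongs to $\ell^2$, so it vanishes. Hence $B$ is onto, and thus injective.
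\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $H^*$ and its differential vanish at $0$,
\begin{equation}\label{taylor}
H^*(I)=\int_0^1(1-t)\,d^2_{tI}H^*(I,I)\,dt .
\end{equation}
So \eqref{Ibound} gives the lower bound for the infimum and the upper bounds for the suprema. It also gives all assertions for bounded $r$. For large $r$, take
\[
N=\lfloor r^{2/5}\rfloor,\qquad I_1=\dots=I_N=N^2,\qquad I_n=0\quad(n>N).
\]
Then $\|I\|=N^{5/2}\le r$ and $h\le CN$. By \eqref{IH}, $h_n|G_n|\ge N^2$, and so $|G_n|\ge cN$ for $1\le n\le N$.

Put $R=(N\pi+h)^2\le CN^2$. By reflection, $\lm(\sqrt\zeta)=\zeta+O(1/\zeta)$ is univalent on $|\zeta|>R$, and it omits $[\lm_0^+,\lm_N^+]$. The omitted values of such a function have modulus at most $2R$ \cite[Chapter 1]{Po}. The maximum principle then gives $|\lm(\sqrt\zeta)-\zeta|\le3R$. Consequently
\[
[\lm_0^+,\lm_N^+]\subset[-2R,2R],\qquad\lm_j^+\ge j^2\pi^2-3R\quad(j\ge0).
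\]
By the inclusion, at least $cN$ indices $n\in[N/4,N/2]$ satisfy $|G_n|\le CN$, and hence $h_n\ge cN$. For these indices, H\"older's inequality gives $\int_{G_n}v^3\ge I_n^3/|G_n|^2\ge cN^4$. So $|H^*(I)|\ge cN^6$ by \eqref{IH}. By \eqref{taylor}, $|d^2_{tI}H^*(I,I)|\ge cN\|I\|^2$ for some $t\in[0,1]$. This proves the lower bounds for both suprema.

Now fix one such $n$, and let $d\le CN$ be the distance from $\ld_n$ to the nearer end of $G_n$. The bands $B_n$ and $B_{n+1}$ have distance at least $d$ from $\ld_n$. Every other band $B_j$ has distance at least $cN|j-n|$. For $j\le N+1$ this follows by counting the gaps in between. For larger $j$ the distance is at least $\max(cN^2,(j-1)^2\pi^2-5R)\ge cj^2$. By \eqref{orth}, therefore, $\kp_n\le C/d^2$.

Let $J$ be the $n$th column of $M$. Then $\|J\|\ge M_{nn}\ge2h_n/(\pi d)\ge cN/d$. Propositions \ref{hess} and \ref{weights} give
\[
-d_I^2H^*(J,J)=48\eta_n\kp_n\le CN/d^2\le CN^{-1}\|J\|^2 .\qedhere
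\]
\end{proof}

\appendix
\section{Estimates for a single gap}\label{app}

We assume \eqref{fg}. Recall that the $e_j$ are the zeros of $\Delta$.

\begin{lem}\label{gap}
For $1\le k\le N$ let $a_k=h_k/\tanh h_k$ and $\sigma_k=\bigl(\sum_j(e_j-\ld_k)^{-2}\bigr)^{1/2}$. Then $\max(1,h_k)\le a_k\le1+h_k$, and
\[
h_k\kp_k=a_k\sigma_k^2,\qquad
\int_{\R\setminus G_k}\frac{v\,d\lm}{(\ld_k-\lm)^2}=\frac\pi2M_{kk}\le10a_k\sigma_k .
\]
\end{lem}

\begin{proof}
The bounds for $a_k$ are elementary. On $G_k$, Hadamard's factorization of $\Delta$ reads
\[
\frac{\cosh v(\lm)}{\cosh h_k}=\prod_j(1-t_j),\qquad t_j=\frac{\lm-\ld_k}{e_j-\ld_k},\qquad\sum_jt_j=0 .
\]
Differentiating its logarithm twice at $\ld_k$ gives $\kp_k\tanh h_k=\sigma_k^2$, which is the first identity.

If $\sigma_k|\lm-\ld_k|\le\frac12$, then $\log(1-t_j)\ge-t_j-t_j^2$ for all $j$. By the concavity of $\tanh$,
\[
\sigma_k^2(\lm-\ld_k)^2\ge\int_{v(\lm)}^{h_k}\tanh s\,ds\ge\tfrac12(h_k-v(\lm))\tanh h_k .
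\]
Using $s=v(\lm)$ as the variable on each side of $\ld_k$, we obtain
\[
\frac\pi2M_{kk}\le2\sigma_k\int_0^{h_k}\Bigl(2+\sqrt{\frac2{(h_k-s)\tanh h_k}}\Bigr)ds=4\sigma_k\bigl(h_k+\sqrt{2a_k}\bigr)\le10a_k\sigma_k .
\]

Finally, $\int_\R p'(\lm)(\ld_k-\lm)^{-1}d\lm=0$ by Cauchy's theorem. Take imaginary parts and integrate by parts on each $G_n$ with $0\le n\neq k$. This gives the second identity.
\end{proof}

\begin{lem}\label{height}
For every $n\ge1$, $h_n^6\le64(1+h_n)\sum_{m\ge n}I_m^2$.
\end{lem}

\begin{proof}
We may assume $n\le N$. The function $w=p-n\pi+\sqrt{(p-n\pi)^2+h_n^2}$ maps $\C_+$ into $\{w\in\C_+:|w|>h_n\}$. From $2(p-n\pi)=w-h_n^2/w$ we get
\[
2v=(1+h_n^2|w|^{-2})\Im w,\qquad2(u-n\pi)=(1-h_n^2|w|^{-2})\Re w .
\]
Consider $-\Im w^{-2}=2\Re w\,\Im w/|w|^4$ on the real axis. It vanishes on the bands, and it is nonpositive on $G_m$ for $m<n$. On $G_m$ with $m\ge n$, it is at most $4v\max(h_n,2\pi(m-n))^{-3}$. Since $w^{-2}=(4\lm)^{-1}+O(|\lm|^{-3/2})$, its integral over $\R$ equals $\pi/4$ by Cauchy's theorem. With \eqref{IH},
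\[
1\le8\sum_{m\ge n}\frac{I_m}{\max(h_n,2\pi(m-n))^3}\le8\,(h_n^{-6}+h_n^{-5})^{1/2}\Bigl(\sum_{m\ge n}I_m^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
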